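\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\bfr}{\mathbf r}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\mes}{\operatorname{mes}}

\begin{document}
\title[Large deviations in averaging and hyperbolicity]{Large Deviations in Averaging\\ and the Necessity of Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider difference equations in which a slow motion is driven by diffeomorphisms that may depend on the slow variable. When these diffeomorphisms are uniformly hyperbolic, a theorem of Kifer describes large deviations of the slow motion by an action functional, as if the fast motion were a Markov process. We prove a converse: the conclusion of this theorem fails on a $C^1$ open set of fast diffeomorphisms whose closure contains every diffeomorphism that is not transitive Anosov. Away from homoclinic tangencies it cannot be saved by changing the functional, since no action additive in time exists. The obstruction comes from periodic orbits with different unstable dimensions. It persists under full coupling when the difference of dimensions exceeds the number of slow variables acting back on the fast motion. This yields open sets of fully coupled systems with stably ergodic fast motions and no additive action. We show also that, for almost every member of natural partially hyperbolic families, some transitions of finite action never occur, and that in an explicit family an arbitrarily weak feedback restores them.
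\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A system evolving on two widely separated time scales is usually studied through its slow variables alone, the fast ones being regarded as a source of an averaged force and of a small noise. This is the idea of Hasselmann's model \cite{Ha} of a climate driven by chaotic weather. It suggests that on very long time intervals the slow variables jump between attractors of the averaged system as a weakly perturbed diffusion would. We work with the discrete time form of this setup,
\begin{equation}\label{1.1}
\begin{aligned}
X^\ve(n+1)&=X^\ve(n)+\ve B(X^\ve(n),Y^\ve(n)),\\
Y^\ve(n+1)&=F_{X^\ve(n)}Y^\ve(n),
\end{aligned}
\end{equation}
where $X^\ve\in\R^d$, $Y^\ve$ moves on a compact manifold $M$, and $F_x$ are diffeomorphisms. The system is uncoupled if $F_x$ does not depend on $x$, and fully coupled otherwise. The path $Z^\ve(t)=X^\ve(t/\ve)$, interpolated linearly, is random only through the initial condition. If all $F_x$ preserve the volume and are ergodic, then $Z^\ve$ converges in measure to the solution of the averaged equation (see \cite{An} and \cite{Ki2}).

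Transitions between attractors are a matter of large deviations. For Markov fast motions these were described by Freidlin \cite{Fr} (see also \cite{FW}). Kifer obtained the same picture for deterministic fast motions with hyperbolic attractors, first in the uncoupled case \cite{Ki1} and then in the fully coupled one \cite{Ki3}. The volume of initial conditions for which $Z^\ve$ follows a path $\gamma$ is roughly $\exp(-S_{0T}(\gamma)/\ve)$, where
\[
S_{0T}(\gamma)=\int_0^TL(\gamma_t,\dot\gamma_t)\,dt .
\]
The additivity of $S$ in time is the form which the Markov property takes on the exponential scale. The quasipotential, the Arrhenius law for exit times and the order of transitions are all built on it.

Uniform hyperbolicity is rare in applications. For instance, simple models of the atmosphere have periodic orbits with different numbers of unstable directions (see \cite{LG} and \cite{MLGS}). The introduction of \cite{Ki3} closes with an appeal to the Chaotic Hypothesis \cite{GC}, which proposes to treat chaotic systems as if they were Anosov. One may indeed hope that hyperbolicity is only a technical convenience, since empirical measures are known to satisfy a large deviation principle for some very general nonhyperbolic maps \cite{CRT}.

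We show that for paths of the slow motion this hope is unfounded. Kifer's theorem holds throughout a $C^1$ neighborhood of a fast diffeomorphism if and only if that diffeomorphism is transitive Anosov (Theorem \ref{t2}). The main step is Theorem \ref{t1}, which is not perturbative and applies to every smooth system with two suitable periodic orbits of different indices. Under a domination condition it excludes not only Kifer's functional but every additive one, and it does so on open sets of fully coupled systems. Theorem \ref{t3} shows the consequences for transitions: the quasipotential may be finite while the exit time is infinite for every initial point of the fast motion.

The mechanism can be seen in the following informal computation. Suppose that the fast map has a one dimensional center direction, contracted at the rate $a$ along a periodic orbit $P$ and expanded at the rate $b$ along a periodic orbit $Q$. Points which have stayed $n$ steps near $P$ form a set of center thickness $e^{-an}$. To stay the next $n$ steps near $Q$ they must hit a target of thickness $e^{-bn}$, and an additive action charges $e^{-bn}$ for this. But a thin set either misses the target or hits it with the much larger conditional probability $\min(1,e^{(a-b)n})$. In both cases the past has not been forgotten. A slow variable acting back on the fast motion can supply one missing thick direction, which is why the number of such variables enters our conditions.

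Orbits of different indices are a known obstruction to shadowing \cite{BDT} and to specification \cite{SVY}, and $C^1$ robust specification characterizes transitive Anosov diffeomorphisms \cite{SSY}. Our passage from Theorem \ref{t1} to Theorem \ref{t2} follows the standard scheme of such characterizations. The failure of specification does not by itself contradict a large deviation principle, which allows transition times of order $o(1/\ve)$ and requires only statistical closeness to the prescribed orbits. Moreover, in our setting all the required orbits may exist, and then the contradiction has to come from their volume. We estimate this volume by a finite time version of the lower bounds for dynamical balls used by Young \cite{Yo}, combined with an idea from the avalanche principle \cite{GS}. The parameter exclusion in Section \ref{s7} is in the spirit of \cite{FK}. Refinements of Kifer's estimates were obtained in \cite{DL}, and recent work on statistical properties of \eqref{1.1} includes \cite{DFF} and \cite{CF}. In the fast--slow systems treated there the frozen fast maps are uniformly expanding.

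Two cases are left open. We do not decide whether some additive action, different from Kifer's, can exist robustly in the presence of homoclinic tangencies. Nor do we decide whether an additive action can exist when the difference of indices does not exceed the number of slow variables acting on the fast motion; Theorem \ref{t4} shows that this case is different. Our results concern deviations large enough to force the fast motion near particular periodic orbits, and they say nothing against Gaussian approximations near the averaged motion.

\section{Main results}\label{s2}

Let $M$ be a compact connected Riemannian manifold without boundary, $m$ its volume, and $\mes$ the product of $m$ and the Lebesgue measure on $\R^d$.

\begin{assumption}\label{a1}
The maps $B:\R^d\times M\to\R^d$ and $(x,y)\mapsto F_xy$ are $C^2$, and each $F_x$ is a diffeomorphism. The function $B$, the first and second derivatives of both maps, and $(DF_x)^{-1}$ are bounded. There is an open set $W\subset M$, possibly $M$ itself, such that $F_x\bar W\subset W$ for all $x$.
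\end{assumption}

Equations \eqref{1.1} define the map $\Phi_\ve(x,y)=(x+\ve B(x,y),F_xy)$. We say that the system has \emph{feedback rank at most $r$} if $x=(x',x'')$ with $x'\in\R^r$, and neither $F_x$ nor the first $r$ components $B'$ of $B$ depend on $x''$. One can always take $r=d$, and $r=0$ is the uncoupled case. The variables $(x',y)$ then evolve by the map
\[
\Psi_\ve(x',y)=(x'+\ve B'(x',y),F_{x'}y)
\]
of a manifold of dimension $D=r+\dim M$. It is a diffeomorphism for small $\ve$.

Let $Z^\ve_v$ be the slow path with the initial condition $v=(x,y)$, and let $\bfr_{0T}$ be the uniform metric on paths over $[0,T]$. For a continuous path $\gamma$ set
\[
p^\ve_\delta(\gamma)=\mes\{v\in\R^d\times W:\ \bfr_{0T}(Z^\ve_v,\gamma)<\delta\}.
\]
We say that the \emph{action principle} holds in an open set $U\subset\R^d$ if for every $T>0$ and every continuous $\gamma:[0,T]\to U$,
\begin{equation}\label{2.1}
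\lim_{\delta\to0}\liminf_{\ve\to0}\ve\log p^\ve_\delta(\gamma)
=\lim_{\delta\to0}\limsup_{\ve\to0}\ve\log p^\ve_\delta(\gamma)=:-S_{0T}(\gamma),
\end{equation}
and the action $S$, with values in $[0,\infty]$, is additive:
\begin{equation}\label{2.2}
S_{0T}(\gamma)=S_{0t}(\gamma)+S_{0,T-t}(\gamma_{t+\cdot}),\qquad 0<t<T.
\end{equation}
Relation \eqref{2.1} follows from any large deviation principle with speed $1/\ve$, and \eqref{2.2} holds for every integral functional.

For an $F_x$-invariant probability measure $\nu$ on $\bar W$ with Lyapunov exponents $\lambda_i(y)$ put
\begin{gather*}
I_x(\nu)=\int\sum_i\max(\lambda_i,0)\,d\nu-h_\nu(F_x),\\
L(x,\alpha)=\inf\Big\{I_x(\nu):\int B(x,y)\,d\nu(y)=\alpha\Big\}.
\end{gather*}
\emph{Kifer's functional} is $S^*_{0T}(\gamma)=\int_0^TL(\gamma_t,\dot\gamma_t)dt$ for absolutely continuous $\gamma$, and $S^*_{0T}(\gamma)=\infty$ otherwise. If each $F_x$ has a basic hyperbolic attractor whose basin contains $\bar W$, then the action principle holds with $S=S^*$ by \cite[Theorem 1.2.10]{Ki3}. The initial slow point is fixed there, but the estimates are locally uniform in it. When $B$ and $F_x$ do not depend on $x$, the two formulations are equivalent by translation.

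Fix $x_0$, and write $F=F_{x_0}$ and $\Lambda=\bigcap_{n\ge0}F^nW$. Let $O\subset W$ be a hyperbolic periodic orbit of $F$. Denote by $\nu_O$ its invariant probability measure, by $\ind O$ the number of its positive Lyapunov exponents, and by $\chi^+(O)$ their sum. We say that $B$ \emph{detects} $O$ at $x_0$ if $\nu_O$ is the only $F$-invariant probability measure on $\bar W$ which gives $B(x_0,\cdot)$ the mean value
\[
\alpha_O=\int B(x_0,y)\,d\nu_O(y).
\]
For example, two orbits $P$ and $Q$ are detected if one component of $B(x_0,\cdot)$ attains its maximum exactly on $P$ and its minimum exactly on $Q$.

We call $O$ \emph{dominated} if the linear cocycle $D\Psi_0$ over $\{x_0'\}\times\Lambda$ has a dominated splitting whose dominating bundle has a dimension $l$ with $\ind O\le l\le\ind O+r$. The trivial splittings with $l=0$ and $l=D$ are allowed. For $r=0$ this means that $F$ has a dominated splitting of index $\ind O$ over $\Lambda$.

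The basic example is a partially hyperbolic splitting $E^u\oplus E^c\oplus E^s$ over $\Lambda$, with all center exponents of $P$ negative and all those of $Q$ positive. The derivative $D\Psi_0$ is block triangular and acts as the identity on the slow directions. Hence it has dominated splittings with $l=\dim E^u$ and with $l=D-\dim E^s$, and so both $P$ and $Q$ are dominated, whatever $r$ is.

The following is our principal result.

\begin{theorem}\label{t1}
Let a system satisfy Assumption \ref{a1} and have feedback rank at most $r$. Suppose that $B$ detects at $x_0$ two hyperbolic periodic orbits $P,Q\subset W$ of $F_{x_0}$ with
\begin{equation}\label{2.3}
\ind Q-\ind P>r.
\end{equation}

(i) If $B$ detects the continuations of $P$ and $Q$ at all $x$ near $x_0$, then the action principle with $S=S^*$ holds in no neighborhood of $x_0$.

(ii) If $P$ and $Q$ are dominated, then there is a ball $U$ centered at $x_0$ such that the action principle fails, with any action, in every nonempty open subset of $U$. The same is true, with the same $U$, for all sufficiently $C^1$ close systems which satisfy Assumption \ref{a1} and have feedback rank at most $r$.
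\end{theorem}

With $r=d$ no restriction is put on the coupling. In this way we obtain open sets of counterexamples whose fast motions have strong ergodic properties.

\begin{corollary}\label{c1}
Let $d\ge1$ and $W=M=\T^{d+3}$. Among all systems satisfying Assumption \ref{a1} there is a nonempty $C^1$ open set in which the action principle fails near $x=0$. This set contains systems with volume preserving $F_x$, and for each of them all $F_x$ are K-automorphisms, so that the averaging principle holds.
\end{corollary}

Next, take $d=1$, $W=M$, $F_x\equiv F$ and $B=B(y)$. We say that a $C^2$ diffeomorphism $F$ has property (A) if the action principle holds in $\R$ for every smooth $B$. It has property (K) if, in addition, $S=S^*$ for every such $B$. Transitive Anosov diffeomorphisms have property (K) by Kifer's theorem.

\begin{theorem}\label{t2}
There are open sets $\cO_K\supset\cO_A$ in $\mathrm{Diff}^1(M)$ with the following properties.

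(i) No $C^2$ diffeomorphism in $\cO_K$ has property (K), and every diffeomorphism which is not transitive Anosov lies in the closure of $\cO_K$.

(ii) No $C^2$ diffeomorphism in $\cO_A$ has property (A), and every diffeomorphism which is neither transitive Anosov nor a $C^1$ limit of diffeomorphisms with a homoclinic tangency lies in the closure of $\cO_A$. If $\dim M\le2$ then $\cO_A=\cO_K$.
\end{theorem}

In particular, $F$ is transitive Anosov if and only if all $C^2$ diffeomorphisms in some $C^1$ neighborhood of $F$ have property (K).

Theorem \ref{t1} does not tell which of the two alternatives described in Section \ref{s1} takes place. For a one dimensional center we can answer this question.

\begin{assumption}\label{a2}
The $C^2$ diffeomorphism $F$ has a partially hyperbolic splitting $TM=E^u\oplus E^c\oplus E^s$ with $\dim E^c=1$, and periodic orbits $P$ and $Q$ with a negative and a positive center exponent, respectively. A smooth vector field $\mathbf e$, with the flow $\phi^t$, is transverse to $E^u\oplus E^s$, and $DF$ preserves the coorientation given by $\mathbf e$.
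\end{assumption}

Put $G_t=\phi^t\circ F$. An explicit example on $\T^2\times\T$, with $\mathbf e=\partial/\partial z$, is
\begin{equation}\label{2.4}
\begin{gathered}
G_t(w,z)=\big(fw,\ z+t+g(w)\sin2\pi z\big),\\
f=\begin{pmatrix}3&2\\4&3\end{pmatrix},\qquad g(w)=\frac{1+\cos2\pi w_1}{40},
\end{gathered}
\end{equation}
where $P=(0,\frac12)$ and $Q=(0,0)$. The construction used for Corollary \ref{c1} gives also examples in which $G_t$ is volume preserving and stably ergodic for all small $t$. Let $\gamma^*_s=\min(s,2-s)$, $s\in[0,2]$.

\begin{theorem}\label{t3}
Under Assumption \ref{a2} there exist $t_0,\delta>0$, a set $\mathcal E\subset[-t_0,t_0]$ of Hausdorff dimension at most $1/2$ and a smooth function $B$ on $M$ such that the following holds for the uncoupled fast motions $G_t$, $|t|\le t_0$.

(i) $S^*_{02}(\gamma^*)<\infty$, and every tube around either half of $\gamma^*$ has measure at least $e^{-C/\ve}$ for small $\ve$. But if $t\notin\mathcal E$ and $\ve<\ve_0(t)$, then no initial condition $v$ satisfies $\bfr_{02}(Z^\ve_v,\gamma^*)<\delta$.

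(ii) There are a smooth slow vector field on a cylinder, a point of the cylinder and a circle which can be reached from this point along a path with $S^*<\infty$, such that for $t\notin\mathcal E$ and $\ve<\ve_0(t)$ the slow motion started at this point never reaches the circle, whatever the initial $y$ is.

(iii) For the family \eqref{2.4} and a residual set of $t\in[-t_0,t_0]$, the left hand side of \eqref{2.1} at $\gamma^*$ is $-\infty$, while the middle expression is finite. Hence no large deviation principle with speed $1/\ve$ holds, additive or not.
\end{theorem}

In (ii) the Arrhenius formula predicts an exit time $e^{R/\ve}$ with a finite $R$, whereas the true exit time is infinite. Our last result shows that the forbidden path of (i) becomes possible as soon as the feedback rank reaches the difference of indices.

\begin{theorem}\label{t4}
For the family \eqref{2.4} one can choose $t_0$ and $B$ in Theorem \ref{t3} so that the following holds. Let $\gamma$ be a piecewise linear path with slopes $\pm1$ and $\gamma_0=0$. Let $F_x=G_{t+\kappa x}$, where $\kappa\ne0$ and $|t+\kappa x|\le t_0$ for all $x$ within distance $1$ of $\gamma$. Then there is $C$ such that for any $\delta>0$ and all small $\ve$,
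\[
m\{y:\ \bfr_{0T}(Z^\ve_{0,y},\gamma)<\delta\}\ge e^{-C/\ve}.
\]
\end{theorem}

\section{Dynamics of $\Phi_\ve$ near a periodic orbit}\label{s3}

In this section $O$ is a hyperbolic periodic orbit of $F=F_{x_0}$ detected by $B$ at $x_0$. Add $r$ zeros to the list of its Lyapunov exponents, and let $\chi_l(O)$, $0\le l\le D$, be the sum of the $l$ largest numbers of this list. Thus $\chi_l(O)$ is the growth rate of $\|\wedge^lD\Psi_0^n\|$ along $\{x_0'\}\times O$, and
\begin{equation}\label{3.1}
\chi_l(O)\le\chi^+(O),\ \text{ with equality if and only if }\ \ind O\le l\le\ind O+r.
\end{equation}

We say that a statement holds \emph{locally} if there are a $C^1$ neighborhood of the given system, a ball $U$ centered at $x_0$, and numbers $n_0,\ve_0>0$ with the following property. The statement holds for all systems of feedback rank at most $r$ in this neighborhood, all $\ve\le\ve_0$, and all orbit segments $(x_j,y_j)_{0\le j\le n}$ of $\Phi_\ve$ in $U\times W$ with $n\ge n_0$. Such a segment is called an \emph{$(O,\sigma)$-segment} if
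\[
\Big|\frac{x_n-x_0^{\rm in}}{\ve n}-\alpha_O\Big|\le\sigma,
\]
where $x_0^{\rm in}$ is its initial slow point. The number $\alpha_O$ always refers to the given system. We denote by $K_1$ a common bound for $|B|$ and for the norms of $D\Phi_\ve$ and its inverse.

\begin{lemma}\label{l31}
For any open $V\supset O$ and $\theta>0$ there is $\sigma>0$ such that, locally, at most $\theta n$ of the points $y_j$ of an $(O,\sigma)$-segment lie outside $V$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples in which $\sigma,\ve\to0$, $n\to\infty$, the balls shrink to $x_0$ and the systems converge to the given one. A limit $\nu$ of the empirical measures of the points $y_j$ is $F$-invariant, gives $B(x_0,\cdot)$ the mean $\alpha_O$, and satisfies $\nu(M\setminus V)\ge\theta$. This contradicts $\nu=\nu_O$.
\end{proof}

\begin{lemma}\label{l32}
Let $\Gamma$ be a finite $F$-invariant set and $\rho,\beta>0$. There exist a finite partition of $M$ into sets of diameter less than $\rho$, an open $V\supset\Gamma$ and $\theta>0$ with the following property. For large $n$, the sequences $y_0,\dots,y_n$ which are generated by maps sufficiently close to $F$ and have at most $\theta n$ points outside $V$ have altogether at most $e^{\beta n}$ itineraries with respect to the partition.
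\end{lemma}

\begin{proof}
Choose a partition, with $J$ elements say, such that the points of $\Gamma$ are interior points of distinct elements. Let $V$ be a union of small balls around these points. If $y_{j-1},y_j\in V$, then the element containing $y_{j-1}$ determines the one containing $y_j$. Hence the number of itineraries is at most $J\sum_{i\le2\theta n}\binom niJ^i$, which is less than $e^{\beta n}$ for small $\theta$ and large $n$.
\end{proof}

\begin{lemma}\label{l33}
For any $\eta>0$ there is $\sigma>0$ such that the following holds locally.

(i) At the initial point of every $(O,\sigma)$-segment,
\[
\|\wedge^lD\Psi_\ve^n\|\le e^{n(\chi_l(O)+\eta)},\qquad l=1,\dots,D.
\]

(ii) If $O$ is dominated, then the projections to $\R^r\times M$ of the initial points of all $(O,\sigma)$-segments of length $n$ form a set of measure at most $e^{-n(\chi^+(O)-\eta)}$.
\end{lemma}

\begin{proof}
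(i) Choose $N$ so that $\|\wedge^lD\Psi_0^N\|\le e^{N(\chi_l(O)+\eta/4)}$ on $\{x_0'\}\times O$. If $V\supset O$ is small, then locally the same bound with $\eta/2$ holds for $D\Psi_\ve^N$ at all points with $y\in V$. Moving along the segment, make a block of $N$ steps whenever $y_j\in V$ and at least $N$ steps remain, and make a single step otherwise. By Lemma \ref{l31} there are at most $\theta n+N$ single steps, each contributing a factor at most $K_1^D$. Taking $\theta$ small we obtain (i).

(ii) Let $l$ be as in the definition of a dominated orbit, so that $\chi_l(O)=\chi^+(O)$. If $l=0$ there is nothing to prove. Otherwise, using an adapted metric \cite{Go}, choose a continuous field of cones around the dominating bundle which is strictly invariant under $D\Psi_0$ on a neighborhood of $\{x_0'\}\times\Lambda$. Locally it is invariant under $D\Psi_\ve$ as well. All the segments enter this neighborhood in a bounded number of steps and stay there. Thus, at the cost of a bounded factor, we may assume that they lie in it.

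Over $O$, the iterates of the $l$-planes contained in the cones converge uniformly to the dominating bundle. Hence for large $N$ the Jacobian of $D\Psi_0^N$ on each such plane is at least $e^{N(\chi^+(O)-\eta/8)}$. The block argument of (i) now shows that, along an $(O,\sigma)$-segment, the Jacobian of $D\Psi^n_\ve$ on any $l$-plane in the cone is at least $e^{n(\chi^+(O)-\eta/2)}$.

By strict invariance there is $\rho>0$ such that, locally, the following is true: if $z$ and $z_1$ are $2\rho$-close and the chord $\exp_z^{-1}z_1$ lies in the cone at $z$, then the chord joining their images also lies in the cone. Take $U$ of diameter less than $\rho$. By Lemmas \ref{l31} and \ref{l32} we may assume that the $(O,\sigma)$-segments have at most $e^{\eta n/4}$ itineraries with respect to a partition of diameter less than $\rho$.

Cover the region by finitely many small charts, each foliated by parallel $l$-dimensional discs whose chords lie in the cones. Fix such a disc and an itinerary, and let $A$ be the set of corresponding initial points in the disc. Then $\Psi_\ve^nA$ has diameter at most $2\rho$ and all its chords lie in the cones. So it is a subset of a Lipschitz graph, and its $l$-dimensional volume is bounded by a constant $C$. By the area formula, $A$ has $l$-dimensional volume at most $Ce^{-n(\chi^+(O)-\eta/2)}$. Summation over itineraries and the Fubini theorem complete the proof.
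\end{proof}

\begin{lemma}\label{l34}
For any $\sigma>0$ the following holds locally. If $x\in U$ and $K_1\ve n<\operatorname{dist}(x,\partial U)$, then there is $y$, belonging to a fixed compact subset of $W$, such that $(x,y)$ is the initial point of an $(O,\sigma)$-segment of length $n$.
\end{lemma}

\begin{proof}
Fix $p\in O$ and a small $\rho>0$. Since $O$ is hyperbolic, any bi-infinite sequence of maps sufficiently $C^1$ close to $F$ has a unique orbit $(y_j)$ with $\operatorname{dist}(y_j,F^jp)\le\rho$ for all $j$. This orbit depends continuously on the maps.

Given points $x_1,\dots,x_n$ in the closed ball of radius $K_1\ve n$ around $x$, apply this to the sequence $F_x,F_{x_1},\dots,F_{x_{n-1}}$, extended by $F$ in both directions. Set
\[
\tilde x_j=x+\ve B(x,y_0)+\ve\sum_{0<i<j}B(x_i,y_i),\qquad j=1,\dots,n.
\]
The map $(x_j)\mapsto(\tilde x_j)$ is a continuous self-map of a product of closed balls. By Brouwer's theorem it has a fixed point, which gives an orbit of $\Phi_\ve$. Its mean velocity is within $\sigma$ of $\alpha_O$ if $\rho$ and the neighborhoods are small and $n$ is large.
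\end{proof}

We will also use the following immediate consequence of the Lipschitz continuity of $\Phi_\ve$. If $\bfr_{0T}(Z^\ve_v,\gamma)<\delta/2$, then the whole ball of radius $e^{-C/\ve}$ around $v$ lies in the $\delta$-tube of $\gamma$ for small $\ve$, where $C$ depends only on $K_1$ and $T$. Hence, if the fast coordinate of $v$ stays in a compact subset of $W$,
\begin{equation}\label{3.2}
p^\ve_\delta(\gamma)\ge e^{-C'/\ve},
\end{equation}
with $C'$ independent of $\delta$. The same bound holds for the volume $m$ when the initial slow point is fixed.

\section{Large deviations: preliminaries}\label{s4}

We need a lower bound for the volume of a dynamical ball around one given orbit, about which only the growth of derivatives is known. The first lemma gives such a bound for orbits along which this growth is regular. The second one finds regular pieces inside arbitrary long orbits.

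\begin{lemma}\label{l41}
Let $K,\eta>0$ and $\lambda_1\ge\dots\ge\lambda_D$. Put $\chi_l=\lambda_1+\dots+\lambda_l$, $\chi_0=0$ and $\chi^+=\max_l\chi_l$. There exist $\zeta>0$ and integers $R,N_0$ with the following property. Let $\Psi$ be a diffeomorphism of $\R^r\times M$ such that $D\Psi$, $(D\Psi)^{-1}$ and $D^2\Psi$ are bounded by $K$. Let $N\ge N_0$, and let a point $z$ satisfy
\begin{equation}\label{4.1}
\big|\log\|\wedge^lD\Psi^{(s'-s)N}(\Psi^{sN}z)\|-(s'-s)N\chi_l\big|\le\zeta N
\end{equation}
for all $l$ and all integers $0\le s<s'\le R+1$. Then the points whose orbits stay within $e^{-N}$ of the orbit of $z$ up to the time $RN$ form a set of measure at least $\exp(-RN(\chi^++\eta))$.
\end{lemma}

\begin{proof}
Let $l$ be the number of positive $\lambda_i$, so that $\chi_l=\chi^+$. If $l\ge1$ we require $20\zeta<\lambda_l$. All estimates below are for large $N$.

Put $A_s=D\Psi^N(\Psi^{sN}z)$. By \eqref{4.1} the logarithm of the $i$-th singular value of $A_s$ is within $2\zeta N$ of $\lambda_iN$. Let $E_s$ be the span of the $l$ most expanded singular directions of $A_s$, and let $\pi_s$ be the orthogonal projection onto $E_s$. We claim that
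\begin{equation}\label{4.2}
|\pi_{s+1}u|\ge e^{-4\zeta N}|u|\qquad\text{for }u\in A_sE_s,\ \ 0\le s<R.
\end{equation}
This is trivial if $l=0$ or $l=D$. Otherwise the second singular value of $\wedge^lA_s$ is at most $e^{-16\zeta N}$ times the first one. Splitting off the rank one parts of $\wedge^lA_s$ and $\wedge^lA_{s+1}$, and using \eqref{4.1}, we get
\[
e^{-3\zeta N}\le\frac{\|\wedge^l(A_{s+1}A_s)\|}{\|\wedge^lA_{s+1}\|\,\|\wedge^lA_s\|}
\le\big|\det(\pi_{s+1}|_{A_sE_s})\big|+3e^{-16\zeta N}.
\]
Since $\pi_{s+1}$ does not increase norms, \eqref{4.2} follows.

Write $\Psi^N$ in the exponential charts at $\Psi^{sN}z$ and $\Psi^{(s+1)N}z$. Its second derivatives and $\|A_s^{\pm1}\|$ are at most exponential in $N$. Therefore, cutting off the nonlinear part, we find a constant $C_1$, depending only on $K$ and $M$, and maps $g_s$ of the whole tangent spaces with the following properties. They fix the origin, coincide with $\Psi^N$ on the ball of radius $\rho_0=e^{-C_1N}$, and satisfy
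\begin{equation}\label{4.3}
\|Dg_s-A_s\|\le1,\qquad\|\wedge^lDg_s\|\le2\|\wedge^lA_s\|.
\end{equation}
We take $C_1$ so large that points of this ball stay within $e^{-N}$ of the reference orbit during the next $N$ steps.

Define the cones $\cK_s=\{v:\ |\pi_sv|\ge e^{-5\zeta N}|v|\}$. Let $v$ be the difference of two points and $v'$ the difference of their images under $g_s$. Then
\begin{align}
v\in\cK_s&\ \Longrightarrow\ v'\in\cK_{s+1}\text{ and }|\pi_{s+1}v'|\ge|v|,\label{4.4}\\
v'\notin\cK_{s+1}&\ \Longrightarrow\ |v'|\le e^{8\zeta N}|v|.\label{4.5}
\end{align}
Indeed, write $v'=u+w$ with $u=A_s\pi_sv$. By \eqref{4.3} and the choice of $l$ we have $|w|\le e^{3\zeta N}|v|$. If $|w|\le\frac12e^{-4\zeta N}|u|$, then \eqref{4.2} gives $|\pi_{s+1}v'|\ge\frac12e^{-4\zeta N}|u|$, while $|v'|\le2|u|$, and so $v'\in\cK_{s+1}$. In the opposite case $|v'|\le3e^{4\zeta N}|w|$, which proves \eqref{4.5}. If $v\in\cK_s$ then $|u|\ge e^{13\zeta N}|v|$. So the first case occurs, and \eqref{4.4} follows.

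Set $\rho_1=\frac12\rho_0e^{-8\zeta RN}$ and fix $\xi\in E_0^\perp$ with $|\xi|\le\rho_1$. For $u\in E_0$ let $v_0=\xi+u$, $v_{s+1}=g_s(v_s)$ and $H(u)=\pi_Rv_R$. By \eqref{4.4} the map $H:E_0\to E_R$ does not decrease distances. Thus it is injective and proper, and so it is onto by invariance of domain. By \eqref{4.1} and \eqref{4.3} its Jacobian is at most $(2e^{N(\chi^++\zeta)})^R$. Hence the set of $u$ with $|H(u)|\le\rho_1$ has $l$-dimensional volume at least $c\rho_1^l(2e^{N(\chi^++\zeta)})^{-R}$, where $c>0$ depends only on $D$.

For such $u$ we have $|v_s|\le\rho_0$ for all $s\le R$. To see this, compare $(v_s)$ with the zero orbit. If $v_s\in\cK_s$, then \eqref{4.4} gives $|v_s|\le e^{5\zeta N}|H(u)|$. If $v_s\notin\cK_s$, then $v_j\notin\cK_j$ for all $j\le s$. In this case $|v_0|\le2|\xi|$, and \eqref{4.5} gives $|v_s|\le2\rho_1e^{8\zeta sN}$. So $(v_s)$ is a true orbit of $\Psi^N$.

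Integrating over $\xi$, we see that the measure in question is at least
\[
c'\rho_1^D\big(2e^{N(\chi^++\zeta)}\big)^{-R}
=\exp\Big(-RN\big(\chi^++(8D+1)\zeta+DC_1/R+o(1)\big)\Big)
\]
as $N\to\infty$. It remains to take $\zeta$ small and $R$ large.
\end{proof}

\begin{lemma}\label{l42}
Suppose that for every $k$ we are given numbers $a^k_l(i,j)$, $0\le i\le j\le k$, $1\le l\le D$, such that
\begin{equation}\label{4.6}
|a^k_l(i,j)|\le K(j-i),\qquad a^k_l(i,j)\le a^k_l(i,s)+a^k_l(s,j)\quad(i\le s\le j).
\end{equation}
Then there are numbers $\chi_1,\dots,\chi_D$ with the following property. For any $\zeta>0$ and $R\in\mathbb N$ one can find integers $k,p,i\ge1$ with $i+(R+1)p\le k$ such that
\begin{equation}\label{4.7}
|a^k_l(i+sp,i+s'p)-(s'-s)p\chi_l|<\zeta p
\end{equation}
for all $l$ and all integers $0\le s<s'\le R+1$.
\end{lemma}

\begin{proof}
The arrays $(a_l(i,j))_{i\le j\in\mathbb Z}$ satisfying \eqref{4.6} form a compact metrizable space on which the shift acts. Extend $a^k$ to all integers by replacing each argument with the nearest point of $[0,k]$. Let $\mathbf P_k$ be the uniform distribution on the shifts of $a^k$ by $1,\dots,k$, and let $\mathbf P$ be a weak limit point of $\mathbf P_k$. Then $\mathbf P$ is shift invariant. By Kingman's theorem, $a(0,p)/p$ converges $\mathbf P$-almost surely to a shift invariant random vector $\chi(a)\in\R^D$. Take $(\chi_l)$ in the support of its distribution.

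Given $\zeta$ and $R$, the event that $\chi(a)$ is within $\zeta/(2R+2)$ of $(\chi_l)$ has positive probability. By stationarity, for each of the finitely many pairs $s<s'$ the vector $a(sp,s'p)/p$ converges in probability to $(s'-s)\chi(a)$. Hence for some $p$ the open set of arrays satisfying \eqref{4.7} with $i=0$ has positive $\mathbf P$-measure. Its $\mathbf P_k$-measure is then bounded away from zero along a sequence $k\to\infty$. For large $k$ one of the corresponding shifts $i$ does not exceed $k-(R+1)p$.
\end{proof}

\section{Large deviations: proof of Theorem \ref{t1}}\label{s5}

Let $B$ detect $P$ and $Q$ at $x_0$. Given $\sigma>0$, call a path on $[0,2k\tau]$ \emph{alternating} if its mean velocities on the $2k$ consecutive intervals of length $\tau$ are alternately within $\sigma/2$ of $\alpha_P$ and of $\alpha_Q$. The restrictions of the path to these intervals will be called its pieces.

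\begin{lemma}\label{l51}
For any $\sigma>0$ the following holds locally. If the action principle holds in a nonempty open set $U_1\subset U$, then for every $k$ there is an alternating path in $U_1$ with $2k$ pieces and finite action.
\end{lemma}

\begin{proof}
Let $O$ be $P$ or $Q$, let $x\in U_1$ and $K_1\tau<\operatorname{dist}(x,\partial U_1)$. For $\ve=\tau/n$, Lemma \ref{l34} gives $(O,\sigma/2)$-segments of length $n$ starting over $x$. By the Arzel\`a--Ascoli theorem their slow paths converge along a subsequence. The limit path starts at $x$ and has mean velocity within $\sigma/2$ of $\alpha_O$. Its action is finite by \eqref{3.2} and \eqref{2.1}. For small $\tau$ we can concatenate $2k$ such paths inside $U_1$, and the action of the result is finite by \eqref{2.2}.
\end{proof}

The crucial estimate says that a long alternating path of finite action always has a part whose action is at most the one corresponding to the growth rate
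\[
\bar\chi=\max_{0\le l\le D}\tfrac12\big(\chi_l(P)+\chi_l(Q)\big).
\]
It requires no domination.

\begin{proposition}\label{p52}
For any $\eta>0$ and all small $\sigma$ the following holds locally. Suppose that the action principle holds in $U_1\subset U$, and that for every $k$ we are given an alternating path $\gamma^k$ in $U_1$ with $2k$ pieces and finite action. Then some $\gamma^k$ has a part $\gamma'$, made of equally many pieces of both types and of duration $T'>0$, such that
\begin{equation}\label{5.1}
S_{0T'}(\gamma')\le T'(\bar\chi+2\eta).
\end{equation}
\end{proposition}

\begin{proof}
Take $\sigma$ for which Lemma \ref{l33}(i) holds for both $P$ and $Q$. Fix $k$, let $\tau$ be the duration of the pieces of $\gamma^k$, and put $\ve=\tau/n$. Since the action of $\gamma^k$ is finite, \eqref{2.1} shows that every tube around $\gamma^k$ is nonempty for all large $n$. Hence there are orbits of $\Phi_\ve$ whose slow paths converge to $\gamma^k$ as $n\to\infty$. For large $n$ such an orbit consists alternately of $(P,\sigma)$-segments and $(Q,\sigma)$-segments of length $n$. Let $(z_j)$ be its projection to $\R^r\times M$. Passing to a subsequence of $n$, we may assume that the limits
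\[
a^k_l(i,j)=\lim_{n\to\infty}\frac1{2n}\log\|\wedge^lD\Psi_\ve^{2n(j-i)}(z_{2ni})\|,\qquad0\le i\le j\le k,
\]
exist. They satisfy \eqref{4.6} with a constant independent of $k$. They are concave in $l$, with $a_0^k=0$, since singular values are ordered. By Lemma \ref{l33}(i) and subadditivity, $a^k_l(i,j)\le(j-i)(\bar\chi+\eta)$.

Let $\chi_l$ be given by Lemma \ref{l42}. By \eqref{4.7}, these numbers are also concave in $l$ and do not exceed $\bar\chi+\eta$. Take $\zeta$ and $R$ from Lemma \ref{l41} for these $\chi_l$, for $\eta$, and for a $C^2$ bound of the system under consideration. Then take $k,p,i$ from Lemma \ref{l42}. For large $n$ in the subsequence corresponding to this $k$, condition \eqref{4.1} holds for $\Psi_\ve$ with $z=z_{2ni}$ and $N=2pn$. We obtain a set of points $(x',y)$, of measure at least $\exp(-RN(\bar\chi+2\eta))$, whose orbits stay within $e^{-N}$ of the orbit of $z_{2ni}$ for $RN$ steps. Since $i\ge1$, these points have $y\in W$ for large $n$.

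Let the remaining coordinate $x''$ range over a ball of radius $1/n$ around its value on the reference orbit. By the Gronwall inequality, the slow paths of all these initial conditions converge uniformly to $\gamma'_t=\gamma^k_{2i\tau+t}$ on the interval of length $T'=\ve RN=2Rp\tau$. Hence for every $\delta>0$,
\[
\limsup_{\ve\to0}\ve\log p^\ve_\delta(\gamma')\ge-T'(\bar\chi+2\eta),
\]
and \eqref{5.1} follows from \eqref{2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{3.1} and \eqref{2.3}, no $l$ maximizes both $\chi_l(P)$ and $\chi_l(Q)$. So we can define $\eta>0$ by
\[
\tfrac12\big(\chi^+(P)+\chi^+(Q)\big)=\bar\chi+4\eta.
\]
Take $\sigma$ and the neighborhoods for which Lemmas \ref{l33} and \ref{l51} and Proposition \ref{p52} hold. Suppose that the action principle holds in a nonempty open set $U_1\subset U$. It suffices to find, for every $k$, an alternating path with $2k$ pieces and finite action, each piece of which satisfies
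\begin{equation}\label{5.2}
S_{0\tau}\ge\tau(\chi^+(O)-\eta),
\end{equation}
where $O\in\{P,Q\}$ is the type of the piece. Indeed, additivity then gives $S_{0T'}(\gamma')\ge T'(\bar\chi+3\eta)$, contradicting \eqref{5.1}.

In case (i), let $O_x$ be the continuation of $O$. Start at $x_0$ and take as pieces short solutions of
\[
\dot\gamma=\int B(\gamma,y)\,d\nu_{O_\gamma}(y),
\]
alternating $O=P$ and $O=Q$. Since $B$ detects $O_\gamma$, we have $L(\gamma,\dot\gamma)=\chi^+(O_\gamma)$. So near $x_0$ these paths are alternating, have finite $S^*$ and satisfy \eqref{5.2}.

In case (ii), take the paths of Lemma \ref{l51}. For $\ve=\tau/n$, a sufficiently narrow tube around a piece of type $O$ consists of initial points of $(O,\sigma)$-segments. By Lemma \ref{l33}(ii) its measure is at most $Ce^{-n(\chi^+(O)-\eta)}$, which yields \eqref{5.2}. All the statements used here hold locally, and so the conclusion is valid for all nearby systems.
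\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Start from the product of a hyperbolic automorphism of $\T^2$ and the identity of $\T^{d+1}$. Near two of its fixed points compose it with short time maps of smooth divergence free vector fields having suitable linear parts. This gives a smooth volume preserving, partially hyperbolic and center bunched diffeomorphism with fixed points $P$ and $Q$ at which the center is contracted and expanded, respectively.

By \cite{DW}, stable accessibility is $C^1$ dense among smooth volume preserving partially hyperbolic diffeomorphisms. By \cite{BW}, a $C^2$ volume preserving, accessible and center bunched diffeomorphism is a K-automorphism. After a further small perturbation we therefore get a diffeomorphism $F$ all of whose $C^2$ volume preserving neighbors are K-automorphisms. Take $F_x\equiv F$ and any $B(y)$ detecting $P$ and $Q$. Since $\ind Q-\ind P=d+1$, Theorem \ref{t1}(ii) applies with $r=d$. The averaging principle for ergodic volume preserving $F_x$ is the discrete time version of Anosov's theorem (see \cite{Ki2}).
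\end{proof}

\section{Characterization of hyperbolic fast motions}\label{s6}

In this section we derive Theorem \ref{t2}. We rely on the following known facts about the $C^1$ topology.

\begin{enumerate}
\item[(a)] A nonhyperbolic periodic orbit can be turned, by an arbitrarily small perturbation, into two hyperbolic ones with different indices (see \cite{Ma}).
\item[(b)] If all periodic orbits of all diffeomorphisms near $F$ are hyperbolic, then $F$ satisfies Axiom A and has no cycles \cite{Ao}, \cite{Hay}.
\item[(c)] For a generic diffeomorphism the periodic orbits are hyperbolic and dense in the chain recurrent set, and the chain class of each periodic orbit is its homoclinic class \cite{BC}.
\item[(d)] If $F$ is not a limit of diffeomorphisms with a homoclinic tangency and $0<i<\dim M$, then the closure of the set of hyperbolic periodic points of index $i$ carries a dominated splitting of index $i$ \cite{We}.
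\end{enumerate}

Let $\cO_0$ be the set of diffeomorphisms with two hyperbolic periodic orbits in different chain classes. Let $\cO_K$ be the union of $\cO_0$ and the set of diffeomorphisms with two hyperbolic periodic orbits of different indices. Define $\cO_A$ in the same way, requiring in addition dominated splittings of both these indices over $M$. All three sets are open. If $\dim M\le2$, one of any two orbits with different indices is a sink or a source, and so $\cO_K=\cO_A=\cO_0$.

Given two periodic orbits $P$ and $Q$, choose a smooth $B$ which has its maximum exactly on $P$ and its minimum exactly on $Q$. If the action principle holds, then by Lemmas \ref{l51} and \ref{l31} there are orbits visiting successively any given neighborhoods of $P$, $Q$ and $P$. Hence $P$ and $Q$ lie in one chain class. So no $C^2$ diffeomorphism in $\cO_0$ has property (A). Theorem \ref{t1} with $r=0$ now shows that (K) fails in $\cO_K$ and (A) fails in $\cO_A$.

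Observe that if the chain recurrent set is a single chain class, then it is the whole $M$, because it contains the $\alpha$- and $\omega$-limit sets of every point. Suppose that $F$ is not in the closure of $\cO_K$. By (a) and (b), $F$ satisfies Axiom A without cycles, and so its chain classes are its basic sets. Since $F\notin\cO_0$, there is only one basic set. It coincides with $M$, and $F$ is transitive Anosov. This proves (i).

Finally, let $F$ be not transitive Anosov, and let $\mathcal U$ be a neighborhood of $F$ containing no diffeomorphism with a homoclinic tangency. By (i) we can take a generic $G\in\mathcal U\cap\cO_K$. If $G\in\cO_0$ then $G\in\cO_A$. Otherwise $G$ has periodic orbits $P$ and $Q$ of different indices, and by (c) the homoclinic class of each of them is $M$. Thus the periodic points of either index are dense, and (d) gives dominated splittings of both indices over $M$. Again $G\in\cO_A$. Since $\mathcal U$ can be arbitrarily small, (ii) follows.\qed

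\section{Forbidden transitions}\label{s7}

We pass to the proof of Theorem \ref{t3}. Given neighborhoods $V_P,V_Q$ of $P,Q$ and $\theta>0$, call an orbit $y_{-n},\dots,y_n$ of $G_t$ an \emph{$n$-passage} if at most $\theta n$ of the points $y_{-n},\dots,y_{-1}$ lie outside $V_P$ and at most $\theta n$ of the points $y_0,\dots,y_{n-1}$ lie outside $V_Q$. Let $\mathcal E_n$ be the set of $t\in[-t_0,t_0]$ for which $G_t$ has an $n$-passage.

\begin{lemma}\label{l71}
There is $c>0$ such that, if $V_P$, $V_Q$, $\theta$ and $t_0$ are small enough, then for large $n$ the set $\mathcal E_n$ is covered by at most $e^{cn/2}$ closed intervals of length $Ce^{-cn}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the continuous 1-form with the kernel $E^u\oplus E^s$ and $\omega(\mathbf e)=1$. Then $\omega\circ DF=J\omega$ for a continuous function $J>0$. The mean values of $\log J$ over $P$ and $Q$ are their center exponents. Let $2c$ be the smaller of the absolute values of these exponents.

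Suppose that $(y_j)$ and $(y_j')$ are $n$-passages for $G_t$ and $G_{t'}$ which stay $\rho$-close to each other. The vectors $v_j=\exp_{y_j}^{-1}y_j'$ satisfy
\[
v_{j+1}=A_jv_j+(t'-t)w_j,
\]
where the linear maps $A_j$ are close to $DG_t(y_j)$ and the vectors $w_j$ are close to $\mathbf e(y_{j+1})$, uniformly as $\rho,t_0\to0$. Extend the sequence $A_j$ by $DG_t$ along the whole orbit of $y_0$. Dominated splittings persist under uniformly small perturbations of a linear cocycle. So the sequence $A_j$ has an invariant splitting close to $E^u\oplus E^c\oplus E^s$. The annihilators of its two extreme bundles give covectors $\omega_j$ close to $\omega(y_j)$ and numbers $J_j$ close to $J(y_j)$ such that $\omega_{j+1}A_j=J_j\omega_j$. Thus the bounded numbers $\zeta_j=\omega_j(v_j)$ satisfy
\[
\zeta_{j+1}=J_j\zeta_j+(t'-t)c_j,\qquad c_j=\omega_{j+1}(w_j)\ge\tfrac12 .
\]
Define $\Pi_j>0$ by $\Pi_0=1$ and $\Pi_{j+1}=\Pi_j/J_j$. Then
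\[
\Pi_n\zeta_n-\Pi_{-n}\zeta_{-n}=(t'-t)\sum_{j=-n}^{n-1}\Pi_{j+1}c_j .
\]
All terms of the sum are positive and the one with $j=-1$ is at least $1/2$. If $\rho$, $t_0$, $V_P$, $V_Q$ and $\theta$ are small, then the block argument of Lemma \ref{l33}(i) gives
\[
\Pi_{-n}=J_{-n}\cdots J_{-1}\le e^{-cn},\qquad\Pi_n=(J_0\cdots J_{n-1})^{-1}\le e^{-cn}.
\]
Hence $|t'-t|\le Ce^{-cn}$. By Lemma \ref{l32} with $\Gamma=P\cup Q$, after a further decrease of $V_P$, $V_Q$, $\theta$ and $t_0$, all $n$-passages have at most $e^{cn/2}$ itineraries with respect to a partition of diameter less than $\rho$. Each itinerary accounts for one interval.
\end{proof}

Let $\mathcal E$ be the set of $t$ belonging to infinitely many $\mathcal E_n$. By Lemma \ref{l71} its Hausdorff dimension is at most $1/2$. We may assume that $V_P$ and $V_Q$ are disjoint. Choose smooth functions $u_P,u_Q:M\to[0,1]$ supported in $V_P,V_Q$ and equal to $1$ near $P,Q$. Decrease $t_0$ so that they are equal to $1$ near the continuations $P_t,Q_t$ for all $|t|\le t_0$. Set $B=u_P-u_Q$ and $\delta=\theta/8$.

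\begin{proof}[Proof of (i)]
The orbits $P_t$ and $Q_t$ produce the velocities $1$ and $-1$. So $S^*_{02}(\gamma^*)\le\chi^+(P_t)+\chi^+(Q_t)$, and \eqref{3.2} applies to each half of $\gamma^*$. If $\bfr_{02}(Z^\ve_v,\gamma^*)<\delta$ and $n=[1/\ve]$, then the mean of $B$ is at least $1-\theta$ over the first $n$ steps and at most $-1+\theta$ over the next $n$ steps, provided $\ve$ is small. Hence the orbit is an $n$-passage. For $t\notin\mathcal E$ this is impossible when $n$ is large.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $a$ be a smooth $3$-periodic function such that $0\le a\le1$, $a=0$ on $[1,3]$ and $\int_0^1a=1-\theta/8$. On the cylinder of points $(s,x)$, $s\in\R/3\mathbb Z$, consider the slow field
\[
\big(1,\ a(s)u_P(y)+a(s-1)u_Q(y)-K_2\,a(s-2)x\big),
\]
cut off outside $|x|\le4$, and start at the point $(0,0)$. The path driven by $\nu_{P_t}$ for $s\le1$ and by $\nu_{Q_t}$ for $1\le s\le2$ has finite $S^*$ and reaches $x=2-\theta/4$. So it crosses the circle $x=2-\theta/2$.

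On the other hand, if $K_2$ is large and $\ve$ is small, then every orbit has $0\le x\le\theta/8$ at the beginning of each period of $s$. If there is no $[1/\ve]$-passage, then during one period $x$ increases by at most $2-\theta+O(\ve)$. Hence $x<2-\theta/2$ at all times.
\end{proof}

\begin{proof}[Proof of (iii)]
We show first that, for the family \eqref{2.4}, the parameters $t$ admitting an orbit heteroclinic from $P_t$ to $Q_t$ are dense in $[-t_0,t_0]$. The point $w^*=(\frac12,0)$ is fixed by $f$ and $g(w^*)=0$. Take $h\in W^u(0)\cap W^s(w^*)$ and set $h_N=h-f^{-N}h$. Then, with $C$ and $\lambda<1$ independent of $N$,
\begin{equation}\label{7.1}
\begin{aligned}
\operatorname{dist}(f^jh_N,w^*)&\le C(\lambda^j+\lambda^{N-j}),&&0\le j\le N,\\
\operatorname{dist}(f^jh_N,0)&\le C\lambda^{\operatorname{dist}(j,[0,N])},&&j\notin[0,N].
\end{aligned}
\end{equation}
Lift the fiber coordinate $z$ to $\R$. The fiber maps are increasing in both $z$ and $t$. Over the orbit of $h_N$, let $z^-_j(t)$ be the fiber orbit converging to $P_t$ as $j\to-\infty$, and $z^+_j(t)$ the one converging to $Q_t$ as $j\to+\infty$. They are uniform limits of images of the point $1/2$ from the remote past and of preimages of the point $0$ from the remote future. Hence they are continuous in $t$, the first is nondecreasing in $t$ and the second is nonincreasing.

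By \eqref{7.1}, $z_N^-(t)=z_0^-(t)+Nt+O(1)$ uniformly in $N$. Therefore $\Delta(t)=z_N^-(t)-z_N^+(t)$ satisfies
\[
\Delta(t')-\Delta(t)\ge N(t'-t)-C\qquad\text{for }t'>t.
\]
Every interval of length $(C+1)/N$ thus contains a parameter with $\Delta(t)\in\mathbb Z$, which means a heteroclinic orbit. Since $N$ is arbitrary, such parameters are dense.

Let $\mathcal U_n$ be the open set of $t$ for which $G_t$ has an orbit with $y_j$ in the interior of $\{u_P=1\}$ for $-n\le j\le-\sqrt n$, and in the interior of $\{u_Q=1\}$ for $\sqrt n\le j\le n$. A heteroclinic parameter belongs to $\mathcal U_n$ for all large $n$. So a residual set of parameters belongs to infinitely many $\mathcal U_n$. For these, \eqref{3.2} with $\ve=1/n$ shows that the middle expression in \eqref{2.1} is finite at $\gamma^*$.

By Lemma \ref{l71} the measure of the closure $\bar{\mathcal E}_n$ tends to zero. Hence for every $k$ the open set $\bigcup_{n\ge k}([-t_0,t_0]\setminus\bar{\mathcal E}_n)$ is dense. So for a residual set of parameters there are infinitely many $n$ without an $n$-passage. For the corresponding $\ve=1/n$ the $\delta$-tube of $\gamma^*$ is empty, and the left hand side of \eqref{2.1} is $-\infty$.
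\end{proof}

\section{Transitions restored by feedback}\label{s8}

Here we prove Theorem \ref{t4}. The idea is to store a spread of the fiber coordinate in the slow variable, where it survives the contraction near $P$.

Choose $\rho>0$ so small that, when $\operatorname{dist}(w,0)\le\rho$, we have $B=-1$ on the arc $I_Q=[-\rho,\rho]$ and $B=1$ on the arc $I_P=[\frac12-\rho,\frac12+\rho]$. Decrease $t_0$ so that for such $w$ and all parameters in $[-t_0,t_0]$ the lifted fiber maps have the following properties. They send $[\rho,\frac12+\rho]$ into $(\rho,\frac12+\rho]$ and $I_P$ into itself. Any composition of sufficiently many of them brings $[\rho,\frac12+\rho]$ into $I_P$. The symmetric statements hold on the negative side.

Changing $\gamma$ slightly, we may assume that it consists of $k$ teeth, each being a descent followed by an ascent. Let $n_i$ be the integral part of $\ve^{-1}$ times the moment at which the $i$-th tooth begins. Put $\delta_i=10^{i-k}\delta_*$, where $\delta_*$ is small in comparison with $\delta$ and with the durations of the descents. For a large $N$, to be fixed independently of $\ve$, take the initial values
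\[
x=0,\qquad w=\sum_{i=2}^kf^{N-n_i}h_N .
\]
By \eqref{7.1} there is $j_0$, independent of $N$, such that for small $\ve$ the base orbit is within $\rho$ of $0$ outside the time intervals $(n_i-N-j_0,n_i+j_0)$, $i\ge2$. Moreover, the sum of $g$ along the base orbit over $[n_i-N,n_i)$ is bounded independently of $N$.

The initial fiber coordinate remains free. We construct nested intervals $J_1\supset J_2\supset\cdots$ of its values with two properties:
\begin{enumerate}
\item[(1)] at the time $n_i+j_0$ the lifted fiber coordinates of the orbits from $J_i$ cover an interval of length $2$;
\item[(2)] up to this time their slow paths are within $\delta_i/4$ of $\gamma$.
\end{enumerate}
We can take $J_1=[0,2]$. Suppose that $J_i$ has been constructed. Let $n''$ be the step corresponding to the bottom of the $i$-th tooth, and put $n'=n''-[\delta_i/\ve]$.

By (1), after an integer shift of the lift, the fiber coordinates at the time $n_i+j_0$ cover $I_Q$. The endpoints of $I_Q$ are mapped beyond $I_Q$ on the two sides. Applying the intermediate value theorem at each step, we find a subinterval of $J_i$ whose orbits stay in $I_Q$ up to the time $n'$ and whose two end orbits are at $\rho$ and $-\rho$ at that time. At the time $n''$ the first end orbit is above $\rho$ and the second one is below $-\rho$. Moving from the first end, cut the subinterval at the first point whose orbit is at $\rho$ at the time $n''$. Denote the resulting interval by $J_{i+1}$.

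All orbits from $J_{i+1}$ leave $I_Q$ upwards between the times $n'$ and $n''$, up to one step, and enter $I_P$ after a bounded number of further steps. So their deviation from $\gamma$ grows by at most $2\delta_i+O(\ve)$, which gives (2) for $i+1$. The two end orbits leave $I_Q$ at the two extreme times. Hence during the ascent their slow coordinates differ by at least $2\delta_i-\delta_i/2-O(\ve)\ge\delta_i$, and this difference stays constant while both are in $I_P$.

If $i<k$, the base orbit then spends $N$ steps near $w^*$. There the fiber map is the translation by $t+\kappa x$, up to errors whose sum is bounded independently of $N$. So at the time $n_{i+1}+j_0$ the lifted fiber coordinates of the two end orbits differ by at least $|\kappa|N\delta_1-C$, where $C$ does not depend on $N$ once $\ve$ is small. For large $N$ this exceeds $2$, which gives (1) for $i+1$.

Any orbit from $J_{k+1}$ has its slow path within $3\delta_*$ of the modified $\gamma$, and so within $\delta/2$ of the original one. The version of \eqref{3.2} with a fixed initial slow point completes the proof.\qed

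\end{document}
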